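\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ph}{\varphi}
\newcommand{\tph}{\tilde\varphi}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essmax}{ess\,max}

\title{Risk-indifference price systems\\ from a growth estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bion-Nadal and Di Nunno proved that a strong time-consistent fully-dynamic risk measure on $L_p$, $p<\infty$, which is dominated and sensitive over the whole horizon, extends to certain Banach spaces $L^c_t$, where its risk-indifference prices form a convex price system. We give a short proof of this theorem under the same hypotheses. Time-consistency bounds the growth of every conditional risk measure, and convexity turns this bound into a pointwise Lipschitz estimate which the prices inherit. No conditional dual representation, cocycle identity or concatenation of measures is needed for this. The dual representations in the theorem are recovered afterwards from a subgradient.

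The same subgradient argument gives the characterisation of the prices that satisfy the no-good-deal bounds. It also shows that their $L_2$-extension is always a risk-indifference price.

\vspace{2mm}
\noindent{\it Key-words:} risk-indifference prices, fully-dynamic risk measures, recession function, time-consistency, Fatou property, no-good-deal bounds.
\end{abstract}

\section{Introduction}

The risk-indifference price of a claim is the amount by which selling the claim raises the smallest risk that the seller can reach by trading, see \cite{Xu}. Kl\"oppel and Schweizer \cite{KS} developed the dynamic theory for bounded claims and a fixed horizon. Bion-Nadal and Di Nunno \cite{BD} treat claims in $L_p$ and \emph{fully-dynamic} risk measures $(\rho_{st})_{s,t}$, which depend on the horizon $t$ and need not be normalised. This class of risk measures is studied further in \cite{DR,KMNS}.

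For $p<\infty$ the price at time $s$ of a claim in $L_p$ need not lie in $L_p$, so prices cannot be composed. The main result of \cite{BD} removes this obstacle. If $(\rho_{st})_{s,t}$ is strong time-consistent and $\rho_{0T}$ is dominated and sensitive, then all the $\rho_{st}$ extend to contractions between larger spaces $L^c_t$. On these spaces the risk-indifference prices are convex price operators and they are time-consistent.

The only proof known to us is the original one. It represents every $\rho_{st}$ by equivalent measures with suitably integrable penalties, using a theorem of \cite{KS} and the cocycle identity of \cite{BN}. It then shows that these sets of measures are stable under extension, restriction and concatenation \cite[2.46--2.50]{BD}. The contraction property comes at the end of this chain. The Fatou property requires a further representation, based on \cite{BK}, and time-consistency a second extension of the risk measures.

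\vspace{2mm}
Our proof works with the operators themselves. Strong time-consistency gives at once
\[
E_Q\,\rho_{st}(X)\le c(X)+\text{constant}
\]
for each of the measures $Q$ defining the norm $c$. The recession function of $\rho_{st}$ does not see the constant, and it bounds all the increments of $\rho_{st}$. This bound holds almost surely and does not depend on the hedge, so it passes to the prices. It yields their finiteness, the contraction property, locality and the Fatou property.

Recession functions are classical \cite[Section 8]{Ro}. The closest earlier use is by Bion-Nadal and Kervarec \cite{BK}, who extend a real-valued risk measure by means of its smallest sublinear majorant. The role of order-continuous norms in such extensions is explained by Owari \cite{Ow}. A scaling argument for single linear functionals appears in the proof of \cite[Proposition 2.48]{BD}. What we add is that scaling can be applied directly to the nonlinear conditional operators, which makes the dual construction unnecessary. Other borrowed steps are credited where they occur.

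\vspace{2mm}
Section \ref{S2} contains the proof. Subsection 2.1 gives the setting, Subsection 2.2 extends the risk measures, Subsection 2.3 treats the prices, and Subsection 2.4 derives the dual representations. Theorems \ref{Text}, \ref{Tprice} and \ref{Tdual} together contain all the assertions of Theorems 2.51 and 2.62, Corollary 2.52 and Propositions 2.54 and 2.56 of \cite{BD}.

Section \ref{S3} is not needed for the main result. It proves the no-good-deal results of \cite[3.8--3.10]{BD} and settles a question left open there. We do not discuss the supplement of \cite{BD} on c\`adl\`ag modifications.

\section{Risk-indifference pricing}\label{S2}

Let $(\Omega,\F,(\F_t)_{t\in[0,T]},P)$ be a filtered probability space with $\F_0$ trivial, and let $p\in[1,\infty)$. Relations between random variables hold $P$-a.s. The \emph{truncations} of $X$ are the variables $(-m)\vee(X\wedge m)$, $m\in\mathbb N$. Besides textbook integration theory and functional analysis, we use two classical facts.

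\begin{itemize}
\item[(F1)] A real-valued increasing convex function $F$ on a Banach lattice is continuous. At every point $X$ it has a \emph{subgradient}, that is, a continuous linear form $\ell$ with $\ell(Z)\le F(X+Z)-F(X)$ for all $Z$ \cite[Proposition 3.1]{RS}. Taking $Z\le0$ shows that $\ell$ is positive.
\item[(F2)] An upward directed family of random variables contains a sequence increasing to its essential supremum \cite[Proposition VI-1-1]{Ne}. If its members are integrable, expectation therefore commutes with the supremum. The same holds for downward directed families and infima.
\end{itemize}

\subsection{The risk measures and the spaces $L^c_t$}

To work with increasing maps we write $\ph_{st}(X):=\rho_{st}(-X)$.

\begin{definition}\label{Drm}
A \emph{fully-dynamic risk measure} is a family of maps $\rho_{st}:L_p(\F_t)\to L_p(\F_s)$, $s\le t$, such that each $\ph_{st}$ is increasing, convex and translation invariant, i.e.\ $\ph_{st}(X+\xi)=\ph_{st}(X)+\xi$ for $\xi\in L_p(\F_s)$. It is \emph{strong time-consistent} if $\ph_{rt}=\ph_{rs}\circ\ph_{st}$ for $r\le s\le t$.
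\end{definition}

The \emph{minimal penalty} of a probability measure $R\ll P$, equivalent to $P$ on $\F_s$, is
\[
\alpha_{st}(R):=\esssup_{X\in L_p(\F_t)}\big(E_R(X|\F_s)-\ph_{st}(X)\big),
\]
where $X$ ranges over the variables whose conditional expectation is defined. We abbreviate $\ph:=\ph_{0T}$ and $\alpha:=\alpha_{0T}$.

\begin{definition}
The risk measure $\rho_{0T}$ is \emph{dominated} if $\ph-\ph(0)$ is majorised by a real-valued increasing sublinear function on $L_p(\F_T)$. It is \emph{sensitive} if the set $\Q:=\{Q\sim P:\alpha(Q)<\infty\}$ is not empty.
\end{definition}

\emph{Throughout this section $(\rho_{st})_{s,t}$ is strong time-consistent and $\rho_{0T}$ is dominated and sensitive.} We fix an arbitrary $Q_0\in\Q$. By (F1) the sublinear majorant is continuous, so there are constants $K$ and $C$ with
\begin{equation}\label{dom}
\ph(X)\le K\|X\|_p+C,\qquad X\in L_p(\F_T).
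\end{equation}

\begin{definition}
For $\F_T$-measurable $X$, put $c(X):=\sup_{Q\in\Q}E_Q|X|$. The space $L^c_t$ is the completion of $L_\infty(\F_t)$ for the norm $c$. A map $f$ is a \emph{contraction} if $c(f(X)-f(Y))\le c(X-Y)$ for all $X,Y$.
\end{definition}

The following static facts are of a standard kind. Compare \cite{BK} for item 1 and \cite{DHP} for item 2.

\begin{lemma}\label{Lspace}\hspace{1cm}
\begin{enumerate}
\item For $X\in L_p(\F_T)$ we have $c(X)\le K\|X\|_p$ and $\ph(X)-\ph(0)\le\sup_{Q\in\Q}E_QX$.
\item $L^c_t$ is the space of $\F_t$-measurable $X$ with $\lim_m c((|X|-m)^+)=0$. In particular, it is a Banach lattice containing $L_p(\F_t)$, and it contains every $\F_t$-measurable $X$ with $|X|\le Y\in L^c_t$.
\item If $Z_n\in L^c_t$ and $Z_n\downarrow0$, then $c(Z_n)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $Q\in\Q$, \eqref{dom} gives $nE_Q|X|\le\alpha(Q)+nK\|X\|_p+C$. Divide by $n$ and let $n\to\infty$ to get the first inequality.

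A subgradient $\ell$ of $\ph$ at $X$ is positive and satisfies $\ell(\pm1)\le\pm1$. So $\ell=E_R$ for a probability measure $R\ll P$. The subgradient inequality gives $\alpha(R)=E_RX-\ph(X)<\infty$ and $\ph(X)-\ph(0)\le E_RX$. Finally $(1-\varepsilon)R+\varepsilon Q_0\in\Q$ for $0<\varepsilon<1$, so $E_RX\le\sup_{Q\in\Q}E_QX$.

2. By monotone convergence, $c(\sum|X_n|)\le\sum c(X_n)$. Also $c(X)<\infty$ forces $|X|<\infty$, since $Q_0\sim P$. Hence the $\F_t$-measurable $X$ with $c(X)<\infty$ form a Banach space, and $L^c_t$ is the closure of $L_\infty(\F_t)$ in it. The distance from $X$ to the variables bounded by $m$ is $c((|X|-m)^+)$, attained at the truncation. This gives the description of $L^c_t$.

3. We have $c(Z_n)\le K\|Z_n\wedge m\|_p+c((Z_1-m)^+)$. Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{The growth estimate and the extended risk measures}

The next lemma replaces the dual construction of \cite{BD}.

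\begin{lemma}\label{Lkey}
Let $L$ be $L_p(\F_t)$ or $L^c_t$, and let $f:L\to L^c_s$ be increasing and convex. Suppose that for every $Q\in\Q$ there is a constant $\kappa_Q$ with
\begin{equation}\label{growth}
E_Qf(X)\le c(X)+\kappa_Q,\qquad X\in L.
\end{equation}
Then $f^\infty(Z):=\lim_n\frac1n\big(f(n|Z|)-f(0)\big)$ satisfies, for $X,Y,Z\in L$,
\[
c(f^\infty(Z))\le c(Z)\qquad\text{and}\qquad|f(X)-f(Y)|\le f^\infty(X-Y).
\]
\end{lemma}

\begin{proof}
The quotients defining $f^\infty(Z)$ are non-negative, and they increase with $n$ by convexity. Monotone convergence and \eqref{growth} give $E_Qf^\infty(Z)\le c(Z)$ for every $Q\in\Q$. Next, for $n\ge2$,
\[
f(X)\le f(Y+|X-Y|)\le\Big(1-\frac2n\Big)f(Y)+\frac1nf(2Y)+\frac1nf(n|X-Y|).
\]
Let $n\to\infty$, and then exchange $X$ and $Y$.
\end{proof}

\begin{theorem}\label{Text}
Each $\ph_{st}$ has a unique extension to a contraction $\tph_{st}:L^c_t\to L^c_s$. The maps $\tilde\rho_{st}(X):=\tph_{st}(-X)$ form a strong time-consistent fully-dynamic risk measure on $(L^c_t)_t$, and $\tilde\rho_{0T}(X)-\tilde\rho_{0T}(0)\le\sup_{Q\in\Q}E_Q(-X)$.
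\end{theorem}

\begin{proof}
Put $a_t:=\ph_{tT}(0)\in L_p(\F_t)$. For $X\in L_p(\F_t)$ we have $\ph_{tT}(X-a_t)=X$, hence $\ph_{0t}(X)=\ph(X-a_t)$. The identity $\ph_{0s}\circ\ph_{st}=\ph_{0t}$ thus reads
\begin{equation}\label{id}
\ph\big(\ph_{st}(X)-a_s\big)=\ph(X-a_t).
\end{equation}
For $Q\in\Q$, the definition of $\alpha$, \eqref{id} and item 1 of Lemma \ref{Lspace} give
\begin{align*}
E_Q\ph_{st}(X)&\le E_Qa_s+\alpha(Q)+\ph(X-a_t)\\
&\le c(X)+\big[c(a_s)+c(a_t)+\alpha(Q)+\ph(0)\big].
\end{align*}
By Lemma \ref{Lkey}, $\ph_{st}$ is a contraction on $L_p(\F_t)$. This space is dense in $L^c_t$, so $\ph_{st}$ extends uniquely. The remaining assertions are identities and inequalities between continuous maps, and they hold on the dense subspaces $L_p$.
\end{proof}

Being a contraction, $\tph_{st}$ satisfies \eqref{growth} on $L^c_t$. We put $\sigma_{st}:=\tph_{st}^{\,\infty}$. By Lemma \ref{Lkey}, $c(\sigma_{st}(Z))\le c(Z)$, so $\sigma_{st}(Z)$ is finite. Moreover $f=\tph_{st}$ satisfies
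\begin{equation}\label{control}
|f(X)-f(Y)|\le\sigma_{st}(X-Y),\qquad X,Y\in L^c_t.
\end{equation}

\begin{lemma}\label{Lcontrol}
Let $f$ map $L^c_t$ to finite $\F_s$-measurable variables and satisfy \eqref{control}. Then $f$ is a contraction, and it has the following properties.
\begin{itemize}
\item \emph{Lebesgue property}: if $X_n\to X$ a.s.\ and $|X_n|\le Y\in L^c_t$, then $f(X_n)\to f(X)$ a.s.
\item \emph{Locality}: if $X=Y$ on $A\in\F_s$, then $f(X)=f(Y)$ on $A$.
\end{itemize}
\end{lemma}

\begin{proof}
The contraction property is immediate. Note that $\sigma_{st}(Z)$ increases with $|Z|$. For the Lebesgue property put $Z_n:=\sup_{k\ge n}|X_k-X|\le2Y$. The variables $\sigma_{st}(Z_n)$ decrease, and $E_{Q_0}\sigma_{st}(Z_n)\le c(Z_n)\to0$ by Lemma \ref{Lspace}. So $|f(X_n)-f(X)|\le\sigma_{st}(Z_n)\downarrow0$.

If $X$ and $Y$ are bounded and agree on $A$, then $\sigma_{st}(X-Y)\le\sigma_{st}(m1_{A^c})=m1_{A^c}$ for some $m$, by translation invariance. Locality in general follows by truncation and the Lebesgue property.
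\end{proof}

\subsection{The risk-indifference price system}

The market is that of \cite{BD}. The asset prices form a locally bounded semimartingale $\Pi$, and $\Theta$ is a convex set of predictable $\Pi$-integrable strategies containing $0$. Each gain $G_{st}(\theta):=\int_s^t\theta\,d\Pi$, $\theta\in\Theta$, is bounded from below. For $A\in\F_s$ and $\theta^1,\theta^2,\theta^3\in\Theta$, the strategy equal to $\theta^1$ up to time $s$ and to $1_A\theta^2+1_{A^c}\theta^3$ afterwards is in $\Theta$. Put
\[
\C^p_{st}:=\{g\in L_p(\F_t):g\le G_{st}(\theta)\text{ for some }\theta\in\Theta\},\qquad\C_{st}:=\C^p_{st}\cap L_\infty(\F_t).
\]
The set $\C_{st}$ is convex and contains $0$. With $g$ and $g'$ it contains $1_Ag+1_{A^c}g'$ for $A\in\F_s$. As in \cite{BD}, we assume that
\begin{equation}\label{ass}
\essinf_{g\in\C^p_{st}}\rho_{st}(g)>-\infty,\qquad s\le t.
\end{equation}
This infimum is not assumed to be integrable. The following elementary lemma and its proof are those of \cite[Lemma 2.57]{BD}.

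\begin{lemma}\label{Lsum}
For $r\le s\le t$ we have $\C_{rt}=\C_{rs}+\C_{st}$.
\end{lemma}

\begin{proof}
Switching strategy at time $s$ gives the inclusion $\supseteq$. Conversely, let $g\le G_{rt}(\theta)$ be bounded, and choose $m$ with $g\le m$ and $G_{st}(\theta)\ge-m$. Then $g_1:=G_{rs}(\theta)\wedge2m$ is in $\C_{rs}$, and $g-g_1=(g-G_{rs}(\theta))\vee(g-2m)\le G_{st}(\theta)$.
\end{proof}

\begin{definition}
The \emph{risk-indifference price} of $X\in L^c_t$ is
\begin{equation}\label{price}
x_{st}(X):=V_{st}(X)-V_{st}(0),\qquad V_{st}(X):=\essinf_{g\in\C_{st}}\tph_{st}(X-g).
\end{equation}
\end{definition}

Items 2 and 3 below say that $(x_{st})_{s,t}$ is a \emph{convex price system} on $(L^c_t)_t$.

\begin{theorem}\label{Tprice}
Let $r\le s\le t$.
\begin{enumerate}
\item $x_{st}$ is a contraction from $L^c_t$ to $L^c_s$. For $X\in L_p(\F_t)$,
\[
x_{st}(X)=\essinf_{g\in\C^p_{st}}\rho_{st}(g-X)-\essinf_{g\in\C^p_{st}}\rho_{st}(g).
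\]
\item $x_{st}$ is increasing and convex, $x_{st}(\xi)=\xi$ for $\xi\in L^c_s$, and $x_{st}(1_AX)=1_Ax_{st}(X)$ for $A\in\F_s$. It has the Lebesgue property. In particular it has the Fatou property: $x_{st}(X)\le\liminf_nx_{st}(X_n)$ whenever $X_n\to X$ a.s.\ and $|X_n|\le Y\in L^c_t$.
\item For $X,Y\in L^c_t$, $x_{st}(X)\ge x_{st}(Y)$ implies $x_{rt}(X)\ge x_{rt}(Y)$. Moreover $x_{rt}(x_{st}(X))=x_{rt}(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Items 1 and 2}. By \eqref{control}, $\tph_{st}(X-g)\le\tph_{st}(Y-g)+\sigma_{st}(X-Y)$ for every $g\in\C_{st}$. Hence
\[
V_{st}(X)\le V_{st}(Y)+\sigma_{st}(X-Y).
\]
Since $V_{st}(0)$ is finite by \eqref{ass}, $V_{st}$ is finite everywhere and $x_{st}$ satisfies \eqref{control}. By Lemma \ref{Lcontrol}, $x_{st}$ is a local contraction with the Lebesgue property.

The map $V_{st}$ inherits monotonicity and translation invariance from $\tph_{st}$. It also inherits convexity, because $\C_{st}$ is convex. Together with locality and $x_{st}(0)=0$, this gives item 2. It follows that $x_{st}$ maps $L_\infty(\F_t)$ to $L_\infty(\F_s)$, and so, being a contraction, $L^c_t$ to $L^c_s$.

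Gains are bounded from below, so the truncations of any $g\in\C^p_{st}$ eventually lie in $\C_{st}$. By the Lebesgue property of $\tph_{st}$, we may therefore replace $\C_{st}$ by $\C^p_{st}$ in \eqref{price}.

\vspace{1mm}
\underline{Item 3}. Suppose that $V_{st}(X)\ge V_{st}(Y)$. By locality the family $\tph_{st}(Y-h)$, $h\in\C_{st}$, is downward directed. Choose $h_n\in\C_{st}$ with $U_n:=\tph_{st}(Y-h_n)\downarrow V_{st}(Y)$.

Let $g\in\C_{rt}$, and write $g=g_1+g_2$ as in Lemma \ref{Lsum}. Then $W:=\tph_{st}(X-g_2)\ge V_{st}(Y)$, so $U_n\vee W\downarrow W$, and all these variables are in $L^c_s$. Since $g_1+h_n\in\C_{rt}$, strong time-consistency and the Lebesgue property give
\begin{align*}
V_{rt}(Y)&\le\tph_{rt}(Y-g_1-h_n)=\tph_{rs}(U_n-g_1)\\
&\le\tph_{rs}\big((U_n\vee W)-g_1\big)\longrightarrow\tph_{rs}(W-g_1)=\tph_{rt}(X-g).
\end{align*}
Taking the infimum over $g$ yields $V_{rt}(Y)\le V_{rt}(X)$. Finally, $X$ and $x_{st}(X)$ have the same image under $x_{st}$ by item 2, hence the same image under $x_{rt}$.
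\end{proof}

\subsection{Dual representations}

The price system is now constructed. It remains to derive the two representation formulas stated in \cite{BD}. Let $f$ be either $\tph_{st}$ or $x_{st}$. For a probability measure $R\ll P$ on $\F_t$, equivalent to $P$ on $\F_s$, put
\[
f^*(R):=\esssup_{Y\in L_\infty(\F_t)}\big(E_R(Y|\F_s)-f(Y)\big)\ge-f(0).
\]
Let $X\in L^c_t$. Monotone convergence gives $E_R(|X|\,|\F_s)\le f^*(R)+f(|X|)$. On the set $\{f^*(R)<\infty\}$ we may therefore pass to the limit along the truncations of $X$, and obtain
\begin{equation}\label{weak}
E_R(X|\F_s)-f^*(R)\le f(X).
\end{equation}
Elsewhere the left side is read as $-\infty$. So $f^*$ is unchanged if $Y$ ranges over $L_p(\F_t)$ or $L^c_t$. In particular $\tph_{st}^{\,*}=\alpha_{st}$, and $\gamma_{st}:=x_{st}^*$ is the minimal penalty of the price. Define two sets of probability measures on $\F_t$:
\begin{align*}
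\mathcal K&:=\{R\ll P:\ R=Q_0\text{ on }\F_s,\ E_R|X|\le c(X)\text{ for all }X\in L^c_t\},\\
\widetilde{\mathcal P}_{st}&:=\{R\sim P:\ R=P\text{ on }\F_s,\ \textstyle\sup_{Q\in\Q}E_Q\alpha_{st}(R)<\infty\}.
\end{align*}
The next proof uses the familiar device of taking expectations and then localising, see \cite{DS} and \cite[Proposition 2.6]{BD}.

\begin{lemma}\label{Lsub}
The set $\mathcal K$ is weak* compact in the dual of $L^c_t$. For every $X\in L^c_t$ there is $R\in\mathcal K$ with
\begin{equation}\label{sub}
E_R(Z|\F_s)\le f(X+Z)-f(X),\qquad Z\in L^c_t,
\end{equation}
and consequently
\begin{equation}\label{att}
f^*(R)=E_R(X|\F_s)-f(X)\le f(2X)-2f(X).
\end{equation}
\end{lemma}

\begin{proof}
A positive continuous linear form on $L^c_t$ is continuous on $L_p(\F_t)$. So it is given by a density there, and then on $L^c_t$ by monotone convergence. Thus $\mathcal K$ is the set of positive forms of norm at most one that agree with $E_{Q_0}$ on $L_\infty(\F_s)$. It is compact by the Banach--Alaoglu theorem.

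Let $\ell$ be a subgradient of $E_{Q_0}f$ at $X$. It is positive, and $\ell(Z)\le c(Z)$ because $f$ is a contraction. Translation invariance gives $\ell(\pm\xi)\le\pm E_{Q_0}\xi$ for $\xi\in L_\infty(\F_s)$. Hence $\ell=E_R$ with $R\in\mathcal K$. For $A\in\F_s$, locality gives
\[
E_{Q_0}\big[1_AE_R(Z|\F_s)\big]=\ell(1_AZ)\le E_{Q_0}\big[1_A\big(f(X+Z)-f(X)\big)\big],
\]
which proves \eqref{sub}. The equality in \eqref{att} follows from \eqref{weak} and the choice $Z=Y-X$. The inequality is the choice $Z=X$.
\end{proof}

\begin{theorem}\label{Tdual}
For all $X\in L^c_t$,
\begin{align*}
x_{st}(X)&=\essmax_{R\in\mathcal K}\big(E_R(X|\F_s)-\gamma_{st}(R)\big),\\
\tilde\rho_{st}(-X)&=\esssup_{R\in\widetilde{\mathcal P}_{st}}\big(E_R(X|\F_s)-\alpha_{st}(R)\big).
\end{align*}
\end{theorem}

\begin{proof}
The first formula and the inequality $\ge$ in the second follow from \eqref{weak} and \eqref{att}. Now let $f=\tph_{st}$ and take $R$ from Lemma \ref{Lsub}. We make $R$ equivalent to $P$ by mixing it with $Q_0$.

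First, $\beta:=\alpha_{st}(Q_0)$ is finite. Indeed, for bounded $Y$ the variable $W:=Y-\ph_{st}(Y)$ has $\ph_{st}(W)=0$, so \eqref{id} gives
\[
E_{Q_0}W\le E_{Q_0}a_t+\alpha(Q_0)+\ph(-a_s).
\]
By locality the variables $E_{Q_0}(W|\F_s)$ are upward directed, and their essential supremum is $\beta$. So $E_{Q_0}\beta<\infty$ by (F2).

Put $\lambda_n:=1/(n(1+|\beta|))$ and
\[
R_n(B):=E\big[(1-\lambda_n)R(B|\F_s)+\lambda_nQ_0(B|\F_s)\big],\qquad B\in\F_t.
\]
Then $R_n\sim P$, $R_n=P$ on $\F_s$, and $E_{R_n}(\cdot|\F_s)$ is the corresponding mixture of conditional expectations. By \eqref{att},
\[
\alpha_{st}(R_n)\le(1-\lambda_n)\alpha_{st}(R)+\lambda_n\beta\le|f(2X)-2f(X)|+1\in L^c_s.
\]
Hence $R_n\in\widetilde{\mathcal P}_{st}$, and
\[
E_{R_n}(X|\F_s)-\alpha_{st}(R_n)\ge(1-\lambda_n)f(X)+\lambda_n\big(E_{Q_0}(X|\F_s)-\beta\big).
\]
The right side tends to $f(X)$.
\end{proof}

\section{No-good-deal bounds in $L_2$}\label{S3}

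Let $p=2$, and fix $s\le t$ and $\delta\ge0$. We keep the market and Definition \ref{Drm}, but we no longer assume time-consistency, domination, sensitivity or \eqref{ass}. Define $V=V_{st}$ on $L_2(\F_t)$ by \eqref{price}, with $\ph_{st}$ in place of $\tph_{st}$. When $V(0)$ is finite, put $x_{st}=V-V(0)$ and $\gamma_{st}=x_{st}^*$ as before.

Let $\mathcal R$ be the set of probability measures $R\ll P$ on $\F_t$ with $R=P$ on $\F_s$. The no-good-deal measures and the upper no-good-deal bound are
\[
\mathfrak Q:=\Big\{R\in\mathcal R:E\Big[\Big(\frac{dR}{dP}-1\Big)^2\Big|\F_s\Big]\le\delta^2\Big\},\qquad M(X):=\esssup_{R\in\mathfrak Q}E_R(X|\F_s).
\]
The densities of $\mathfrak Q$ form a closed convex subset of $L_2(\F_t)$, stable under pasting along events of $\F_s$. By (F2) and the Cauchy--Schwarz inequality,
\begin{equation}\label{M}
E\,M(X)=\sup_{R\in\mathfrak Q}E_RX,\qquad\|M(X)\|_2\le\sqrt{1+\delta^2}\,\|X\|_2.
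\end{equation}
For $R\in\mathcal R$, consider the non-negative variables $\breve\alpha(R):=\ph_{st}^*(R)+\ph_{st}(0)$ and $\eta(R):=\esssup_{g\in\C_{st}}E_R(g|\F_s)$. Put
\[
I:=\{R\in\mathcal R:E\eta(R)<\infty\},\qquad\mathcal S:=\{R\in I:E\breve\alpha(R)<\infty\}.
\]
Conditions B1 and B2 of \cite[Theorem 3.8]{BD} say that $\mathcal S\subseteq\mathfrak Q$ and that $\mathcal S\cap\mathfrak Q\neq\emptyset$.

\begin{theorem}\label{Tngd}
The following assertions are equivalent.
\begin{itemize}
\item[A.] $E\,V(0)>-\infty$, and $-M(-X)\le x_{st}(X)\le M(X)$ for all $X\in L_\infty(\F_t)$.
\item[B.] $\emptyset\ne\mathcal S\subseteq\mathfrak Q$.
\end{itemize}
If they hold, then for all $X,Y\in L_2(\F_t)$,
\begin{gather}
x_{st}(X)-x_{st}(Y)\le M(X-Y),\label{lip}\\
x_{st}(X)=\essmax_{R\in\mathfrak Q\cap I}\big(E_R(X|\F_s)-\gamma_{st}(R)\big).\label{rep2}
\end{gather}
In particular, $x_{st}$ is a Lipschitz map from $L_2(\F_t)$ to $L_2(\F_s)$ and satisfies the bounds there.
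\end{theorem}

\begin{proof}
\underline{Step 1}. Any increasing, convex, translation invariant map $f:L_2(\F_t)\to L_1(\F_s)$ is continuous and local. Continuity follows from (F1), since
\[
E|f(X)-f(Y)|\le Ef(X\vee Y)-Ef(X\wedge Y).
\]
For $A\in\F_s$, the bound $|X-Y|\le m1_{A^c}$ implies $|f(X)-f(Y)|\le m1_{A^c}$. Locality then follows by truncation.

This applies to $\ph_{st}$. So (F2) gives $F(X):=E\,V(X)=\inf_{g\in\C_{st}}E\ph_{st}(X-g)$. Substituting $X+g$ for $X$, as in the proof of \cite[Theorem 3.8]{BD}, and using (F2) again, we get for $R\in\mathcal R$
\[
F^*(R):=\sup_{X\in L_\infty(\F_t)}\big(E_RX-F(X)\big)=E\breve\alpha(R)+E\eta(R)-E\ph_{st}(0).
\]
Thus $\mathcal S=\{R\in\mathcal R:F^*(R)<\infty\}$.

\vspace{1mm}
\underline{Step 2}. Assume A or B. Since $F(0)\ge-F^*(R)$, the variable $V(0)$ is integrable in both cases. Convexity gives $2V(0)-\ph_{st}(-X)\le V(X)\le\ph_{st}(X)$. So $V$ takes values in $L_1(\F_s)$, and it is continuous and local by Step 1. As in Lemma \ref{Lsub}, with $P$ in place of $Q_0$, a subgradient of $F$ at $X\in L_2(\F_t)$ is a measure $R_X\in\mathcal R$ with
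\begin{equation}\label{sub2}
E_{R_X}(Z|\F_s)\le x_{st}(X+Z)-x_{st}(X),\qquad Z\in L_2(\F_t).
\end{equation}
It satisfies $F^*(R_X)\le E_{R_X}X-F(X)<\infty$. Hence $R_X\in\mathcal S$, and $\mathcal S\neq\emptyset$.

\vspace{1mm}
\underline{Step 3}. Assume B. Then $R_X\in\mathfrak Q\cap I$, and \eqref{sub2} with $Z=Y-X$ gives \eqref{lip}, hence A. For $R\in\mathfrak Q$, the inequality $E_R(X|\F_s)-\gamma_{st}(R)\le x_{st}(X)$ extends from bounded $X$ to $L_2(\F_t)$ by continuity. It is an equality at $R_X$ by \eqref{sub2}. This proves \eqref{rep2}.

Assume A, and let $R\in\mathcal S$. For bounded $X$ and all $n$,
\[
nE_RX\le F^*(R)+F(nX)\le F^*(R)+F(0)+nE\,M(X).
\]
So $E_RX\le E\,M(X)$. By \eqref{M}, the density of $R$ is in $L_2(\F_t)$ and cannot be strictly separated from the closed convex set of densities of $\mathfrak Q$. Hence $R\in\mathfrak Q$.
\end{proof}

\begin{remark}
After \cite[Corollary 3.9]{BD} it is left open whether the $L_2$-continuous extension of the price of bounded claims is itself a risk-indifference price. This is proved in \cite[Theorem 3.10]{BD} under strong time-consistency, domination and sensitivity. Theorem \ref{Tngd} shows that none of the three is needed, because the indifference formula already defines a continuous map on $L_2(\F_t)$. By truncation and Step 1, one may again replace $\C_{st}$ by $\C^2_{st}$ in that formula.
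\end{remark}

The remaining assertion of \cite[Theorem 3.10]{BD} concerns the risk measure.

\begin{corollary}
Assume B and the standing hypotheses of Section \ref{S2}. Let $B^K$ be the set of $R\in\mathcal R$ such that $E_Q(E_R(Z|\F_s))\le K\|Z\|_2$ for all $Q\in\Q$ and $Z\in L_2(\F_t)$. Then, for $X\in L_2(\F_t)$,
\[
\rho_{st}(-X)=\essmax_{R\in B^K\cap(\mathfrak Q\cup I^c)}\big(E_R(X|\F_s)-\alpha_{st}(R)\big).
\]
\end{corollary}

\begin{proof}
By \eqref{weak} it suffices to find one measure in this set that attains $\ph_{st}(X)$. Take $R$ from Lemma \ref{Lsub} with $f=\tph_{st}$. Replace it by $E[R(\cdot|\F_s)]\in\mathcal R$, which has the same conditional expectations. By \eqref{sub}, $E_Q(E_R(Z|\F_s))\le c(Z)\le K\|Z\|_2$, so $R\in B^K$. By \eqref{att}, $R$ attains $\ph_{st}(X)$ and $E\breve\alpha(R)<\infty$. Thus either $R\notin I$ or $R\in\mathcal S\subseteq\mathfrak Q$.
\end{proof}

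\section{Conclusions}

The theorem of Bion-Nadal and Di Nunno rests on the estimate \eqref{control}, which comes from the identity \eqref{id} and convexity. The lack of normalisation and the dependence on the horizon contribute only additive constants, and these disappear under scaling. The estimate is uniform in the hedge, so it holds for the prices even when the optimal risk $V_{st}(0)$ is not integrable. Conditional duality is needed only for the statements that are themselves dual.

\end{document}
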